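\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\title{Oddtown for permutations:\\ the Cameron--Deza--Frankl bound is asymptotically sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Oddtown and Frankl--Wilson theorems bound the size of a family of sets whose
intersections are restricted modulo a prime. In 1987 Cameron, Deza and Frankl
\cite{CDF} proved the analogue for permutations: a family in $S_n$ whose Hamming
distances lie in $s$ nonzero residue classes modulo $p$ has at most about
$n^{2s}/s!$ members. We show that for every prime $p$ and every $s<p$ this bound
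is attained up to a factor $1+O(1/n)$. In particular, for every odd $n$, the
largest family of permutations any two of which agree in an even number of
positions has size $n^2-\Theta(n)$. The best previous construction had size
$n^2-O(n^{3/2})$, for special values of $n$ \cite{BDM}. These results come from a
transfer principle: almost all of any family of $k$-subsets of an $n^2$-element
set can be embedded in $S_n$ with all distances preserved modulo a given integer.
\end{abstract}

\section{Introduction}
Extremal set theory often asks how large a family can be when the sizes of its
intersections are restricted. When the restriction is a congruence, the answer
usually comes from linear algebra \cite{BF}.

The basic example is the Oddtown theorem \cite{Ber}: a family of odd subsets of
$[N]$ with even pairwise intersections has at most $N$ members. Frankl and Wilson
\cite{FW} extended it to several residues. If $p$ is prime and the differences
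$|A\setminus B|$ in a uniform family on $[N]$ lie in $s$ nonzero classes modulo
$p$, then the family has at most $\binom Ns$ members. For sets it is evident that
these bounds are sharp: take all singletons, or all $s$-subsets.

Now consider permutations. We call the elements of $[n]\times[n]$ \emph{cells},
and identify $\sigma\in S_n$ with its set of cells $\{(i,\sigma(i))\}$. Thus
$|\sigma\cap\tau|$ is the number of positions where $\sigma$ and $\tau$ agree,
and $d(\sigma,\tau)=n-|\sigma\cap\tau|$ is their Hamming distance.

\begin{definition}
Let $p$ be a prime and $D\subseteq\F_p\setminus\{0\}$.
\begin{itemize}
\item $M_p(n,D)$ is the largest size of a family $\cF\subseteq S_n$ such that
$d(\sigma,\tau)\bmod p\in D$ for all distinct $\sigma,\tau\in\cF$.
\item A family is \emph{even-intersecting} if any two distinct members agree in
an even number of positions. $M(n)$ is the largest size of such a family in
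$S_n$. For odd $n$ we have $M(n)=M_2(n,\{1\})$.
\end{itemize}
\end{definition}

Let $d_\lambda$ denote the dimension of the irreducible representation of $S_n$
indexed by the partition $\lambda$.

\begin{theorem}[Cameron, Deza and Frankl \cite{CDF}]\label{thm:CDF}
If $|D|=s$, then
\[
M_p(n,D)\le\sum_{\lambda\vdash n,\ \lambda_1\ge n-s}d_\lambda^2 .
\]
In particular, $M(n)\le(n-1)^2+1$ for odd $n$.
\end{theorem}

For fixed $s$ the sum is asymptotic to $n^{2s}/s!$. A bound of this type was also
proved by Heged\"us \cite{Heg}, using the polynomial method. In contrast with the
case of sets, no obvious family comes close to it.

The problem without congruences, of families with only $s$ distinct distances, is
discussed by Cameron \cite{Cam}. The known constructions there have order
$n^{2s}$, with a leading constant well below $1/s!$. The case $p=2$ was recently
studied by Banerjee, Dewan and Mishra \cite{BDM}. They proved
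$M(n)\ge(n+1)^2/4-1$ for all odd $n$, and
\[
M(n)\ge(n-\sqrt{n-1})^2=n^2-O(n^{3/2})
\]
when $n=(q+1)^2+1$ for an odd prime power $q$. Adding fixed points extends the
second bound to $(1-o(1))n^2$ for all odd $n$, with an error at least of order
$n^{3/2}$. To our knowledge, the order of $n^2-M(n)$ was unknown, and for $s\ge2$
no family was known to attain Theorem~\ref{thm:CDF} asymptotically. The problem
for even $n$ is of Eventown type and behaves quite differently; see \cite{BDM},
and \cite{Lin} for a variant. We do not consider it.

We answer both questions. A permutation is an $n$-subset of the $n^2$ cells, and
Theorem~\ref{thm:CDF} is close to what the Frankl--Wilson theorem gives for
arbitrary sets of cells. So the task is to show that being a permutation costs
almost nothing. We do this by taking a small set of cells and completing it to a
permutation, in such a way that the added cells are invisible modulo $p$. The
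completion is local, and for this reason the error is linear in $n$ when $s=1$.

\section{Structure of the Paper}
\begin{itemize}
\item Section~\ref{sec:results} states the results.
\item Section~\ref{sec:outline} describes the construction informally.
\item Section~\ref{sec:rep} recalls the argument behind Theorem~\ref{thm:CDF} and
puts the bound in the form that we use.
\item Section~\ref{sec:proof} reduces the theorems to five lemmas. It treats
first a single cell modulo $2$, and then any number of cells and any modulus.
\item Section~\ref{sec:lemmas} proves these lemmas.
\item Section~\ref{sec:special} gives a larger family when $n-1$ is a power
of $2$.
\end{itemize}

\section{Results}\label{sec:results}
We begin with the simplest case, $p=2$, and then pass to the general statements.

\subsection{Oddtown for Permutations}
\begin{theorem}\label{thm:odd}
For every odd $n\ge3$,
\[
n^2-6n-7\ \le\ M(n)\ \le\ n^2-2n .
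\]
If $n\equiv1\pmod4$, then $M(n)\ge(n-1)(n-5)$.
\end{theorem}

Thus $n^2-M(n)=\Theta(n)$. The upper bound also shows that the value $(n-1)^2+1$
in Theorem~\ref{thm:CDF} is never attained exactly.

\subsection{Several Residues}
\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $1\le s<p$, and let $D=\{1,\dots,s\}$. For all $n$,
\[
\Bigl(1-\frac{19s^3p^2}{n}\Bigr)\frac{n^{2s}}{s!}\ \le\ M_p(n,D)\ \le\
\binom{(n-1)^2+s}{s}.
\]
In particular, for fixed $p$ and $s$,
\[
M_p(n,D)=\frac{n^{2s}}{s!}-\Theta\bigl(n^{2s-1}\bigr).
\]
\end{theorem}

The leading term is the same for every dilate of this set of residues.

\begin{theorem}\label{thm:prog}
Fix a prime $p$, an integer $1\le s<p$, and $c\in\F_p\setminus\{0\}$. Then
\[
M_p(n,\{c,2c,\dots,sc\})=\bigl(1-O(n^{-2/5})\bigr)\frac{n^{2s}}{s!}.
\]
\end{theorem}

For $s=1$ this covers every prime and every nonzero residue.

\subsection{From Sets to Permutations}
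The lower bounds in the last two theorems follow from one statement, in which the
modulus need not be prime.

\begin{theorem}\label{thm:transfer}
Let $m\ge2$ and $k\ge1$, and let $\cA$ be a family of $k$-subsets of a set of
size $n^2$. There is a subfamily $\cA'\subseteq\cA$ with
\[
|\cA'|\ge\Bigl(1-\frac{18k^3m^2}{n}\Bigr)|\cA|,
\]
and an injection $A\mapsto\sigma_A$ from $\cA'$ to $S_n$, such that
\[
d(\sigma_A,\sigma_{A'})\equiv|A\setminus A'|\pmod m
\qquad\text{for all }A,A'\in\cA'.
\]
\end{theorem}

\section{Structure of the proof}\label{sec:outline}
Take $p=2$. For sets, the extremal family consists of the singletons. To imitate
it, we want one permutation for almost every cell $(x,y)$, and this permutation
should be the only one that uses the cell.

The first attempt is to fix a point $o$, called a \emph{hub}, and use the cycle
$o\to x\to y\to o$. This fails. The parity of the agreement between two such
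cycles changes when they share a point, because the cells that record the choice
of $x$ overlap with those that record the choice of $y$.

To repair this we divide the other points into blocks of bounded size. Each block
has several \emph{states}, which are sets of cells: it can be idle, it can
release a row $x$, or it can release a column $y$. The proof then has three
steps.
\begin{itemize}
\item Choose the states so that any two states of one block share a multiple of
$m$ cells. Modulo $m$, the characteristic vectors of the states then span a
totally isotropic space.
\item Given $k$ cells whose coordinates lie in different blocks, put these blocks
in the appropriate states and leave the others idle. The result is a permutation,
and only the $k$ given cells affect distances modulo $m$.
\item Observe that almost all sets of $k$ cells have their coordinates in
different blocks.
\end{itemize}

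\section{Representation Theory}\label{sec:rep}
Let $P_\sigma$ be the permutation matrix of $\sigma$, that is, the characteristic
vector of its set of cells. Let $U_s$ be the space of real functions on $S_n$
that are polynomials of degree at most $s$ in the entries of $P_\sigma$. This
space is spanned by the matrix entries of the irreducible representations with
$\lambda_1\ge n-s$ (see \cite{EFP}). Hence $\dim U_s$ is the sum in
Theorem~\ref{thm:CDF}.

For completeness we recall why $|\cF|\le\dim U_s$ when the distances of $\cF$ lie
in $D$ modulo $p$. Represent the elements of $D$ by integers, and put
\[
f_\sigma(\tau)=\prod_{a\in D}\bigl(d(\sigma,\tau)-a\bigr).
\]
Since $d(\sigma,\tau)=n-\sum_iP_\tau(i,\sigma(i))$, we have $f_\sigma\in U_s$.
Modulo $p$, the integer matrix $(f_\sigma(\tau))_{\sigma,\tau\in\cF}$ is diagonal
with nonzero diagonal entries. Its determinant is therefore nonzero, and the
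functions $f_\sigma$, $\sigma\in\cF$, are linearly independent.

All line sums of $P_\sigma$ equal $1$, so every entry is an affine function of
the $(n-1)^2$ entries outside the last row and column. It follows that
\begin{equation}\label{eq:upper}
M_p(n,D)\le\dim U_s\le\binom{(n-1)^2+s}{s}.
\end{equation}
For fixed $s$, the right hand side is
\begin{equation}\label{eq:expand}
\frac{n^{2s}}{s!}-\frac{2n^{2s-1}}{(s-1)!}+O(n^{2s-2}).
\end{equation}

\section{The Proof}\label{sec:proof}
Here we state the lemmas and deduce the theorems from them. The lemmas are proved
in Section~\ref{sec:lemmas}.

\subsection{Switches}
Fix $m\ge2$ and a set $O=\{o_1,\dots,o_k\}$ of hubs. As with permutations, we
identify a bijection between two sets of points with its set of cells.

\begin{definition}
Let $B$ be a set of points disjoint from $O$. A \emph{$(k,m)$-switch} on $B$ is a
collection of bijections
\[
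\alpha_{x,t}:(B\setminus\{x\})\cup\{o_t\}\to B\qquad(x\in B,\ t\in[k])
\]
with the following property. Call the maps $\alpha_{x,t}$, their inverses, and
the identity of $B$ the \emph{states} of $B$. Then the number of cells shared by
any two states, equal or not, is divisible by $m$.
\end{definition}

Suppose that $[n]$ is partitioned into $O$, a number of \emph{blocks} each
carrying a $(k,m)$-switch, and a possibly empty remainder $Z$. Call a set $A$ of
$k$ cells \emph{scattered} if its $2k$ coordinates lie in $2k$ different blocks.

List a scattered set as $(x_1,y_1),\dots,(x_k,y_k)$, say in lexicographic order.
Let $\sigma_A$ be the union of the following sets of cells:
\begin{itemize}
\item the set $A$ itself;
\item for each $t$, the state $\alpha_{x_t,t}$ of the block containing $x_t$;
\item for each $t$, the state $\alpha_{y_t,t}^{-1}$ of the block containing
$y_t$;
\item the identity on all remaining blocks and on $Z$.
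\end{itemize}

\begin{lemma}\label{lem:assemble}
Each $\sigma_A$ is a permutation of $[n]$, and $A\mapsto\sigma_A$ is injective.
For all scattered $A$ and $A'$,
\[
d(\sigma_A,\sigma_{A'})\equiv|A\setminus A'|\pmod m .
\]
\end{lemma}

\subsection{One Cell}
For one cell and the modulus $2$, very small blocks are enough.

\begin{lemma}\label{lem:small}
Every set of even size $b\ge4$ carries a $(1,2)$-switch.
\end{lemma}

The upper bound in Theorem~\ref{thm:odd} requires a small refinement of the
dimension argument.

\begin{lemma}\label{lem:strict}
If $n\ge3$ is odd, then an even-intersecting family in $S_n$ has fewer than
$(n-1)^2$ members.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The upper bound is Lemma~\ref{lem:strict}. The lower bound is trivial for $n=3$,
so let $n\ge5$. Take one hub and $Z=\emptyset$. Divide the other $n-1$ points
into blocks of size $4$, using one block of size $6$ if $n\equiv3\pmod4$.

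By Lemmas~\ref{lem:assemble} and~\ref{lem:small}, the cells that join two
different blocks give distinct permutations with odd pairwise distances. Since
$n$ is odd, this family is even-intersecting. Its size is
$(n-1)^2-\sum_B|B|^2$. For $n\equiv1\pmod4$ this is
$(n-1)^2-4(n-1)=(n-1)(n-5)$. For $n\equiv3\pmod4$ it is
$(n-1)^2-4(n-7)-36=n^2-6n-7$.
\end{proof}

\subsection{Many Cells}
With several hubs, a point may be served by one hub in $\sigma_A$ and by another
in $\sigma_{A'}$. The switch has to hide this too. This is still possible with
blocks whose size does not depend on $n$.

\begin{lemma}\label{lem:large}
For all $k\ge1$ and $m\ge2$, a set of size $b=2km^2+2m$ carries a $(k,m)$-switch.
\end{lemma}

\begin{lemma}\label{lem:scatter}
Let $n\ge2$. Suppose that all blocks have size $b$, and that at most $2b$ points
lie outside the blocks. Then a uniformly random set of $k$ cells is scattered
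with probability at least $1-6k^2b/n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We may assume that $n>18k^3m^2$. Put $b=2km^2+2m$, so that $k\le b\le3km^2$.
Choose $k$ hubs and as many disjoint blocks of size $b$ as possible. At most
$k+b\le2b$ points lie outside the blocks. Give each block a switch, by
Lemma~\ref{lem:large}.

Identify the ground set of $\cA$ with the set of cells by a uniformly random
bijection. Each member of $\cA$ becomes a uniformly random set of $k$ cells. By
Lemma~\ref{lem:scatter}, it is scattered with probability at least
$1-18k^3m^2/n$. So for some bijection at least this fraction of $\cA$ is
scattered. Let $\cA'$ consist of the scattered members, and apply
Lemma~\ref{lem:assemble}.
\end{proof}

\subsection{Choosing the Set System}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is \eqref{eq:upper}. For the lower bound we may assume that
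$n>19s^3p^2$. Apply Theorem~\ref{thm:transfer}, with $m=p$ and $k=s$, to the
family of all $s$-subsets. Distinct members satisfy $1\le|A\setminus A'|\le s$,
so
\[
M_p(n,D)\ge\Bigl(1-\frac{18s^3p^2}{n}\Bigr)\binom{n^2}{s}.
\]
Now use $\binom{n^2}{s}\ge(1-s^2/n^2)\,n^{2s}/s!$. The last assertion follows
from the two bounds and \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prog}]
The upper bound again follows from \eqref{eq:upper} and \eqref{eq:expand}. For
the lower bound let $n$ be large. By the prime number theorem for arithmetic
progressions \cite{Dav}, there is a prime $q\equiv c\pmod p$ with
$n^{1/5}\le q\le2n^{1/5}$.

We use the standard device of adjusting intersection sizes with common points.
Take a projective plane of order $q$, and add the same $p-1$ new points to every
line. This gives $q^2+q+1$ \emph{extended lines} on $v=q^2+q+p$ points. Each has
size $q+p$, and any two meet in exactly $p$ points.

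Place $g=\lfloor n^2/v\rfloor$ disjoint copies of this system in a set of size
$n^2$. Let $\cA$ consist of all unions of $s$ extended lines from $s$ different
copies. Its members have size $k=s(q+p)$, and
\[
|\cA|=\binom gs(q^2+q+1)^s=\bigl(1-O(n^{-2/5})\bigr)\frac{n^{2s}}{s!}.
\]
Suppose that distinct members $A,A'$ have exactly $j$ extended lines in common.
Then $0\le j\le s-1$ and $|A\cap A'|\equiv jq\pmod p$. Hence
\[
|A\setminus A'|\equiv(s-j)c\pmod p,
\]
and this residue belongs to $\{c,2c,\dots,sc\}$. Apply
Theorem~\ref{thm:transfer} with $m=p$. It discards a fraction
$O(q^3/n)=O(n^{-2/5})$ of $\cA$.
\end{proof}

\section{Proofs for section \ref{sec:proof}}\label{sec:lemmas}
\subsection{Proofs of the Lemmas on Switches and on One Cell}
\begin{proof}[Proof of Lemma~\ref{lem:assemble}]
Fix $t$, and let $B$ and $C$ be the blocks containing $x_t$ and $y_t$. The maps
\[
\{x_t\}\to\{y_t\},\qquad
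\alpha_{x_t,t}:(B\setminus\{x_t\})\cup\{o_t\}\to B,\qquad
\alpha_{y_t,t}^{-1}:C\to(C\setminus\{y_t\})\cup\{o_t\}
\]
together form a permutation of $B\cup C\cup\{o_t\}$. These $k$ sets are disjoint
because $A$ is scattered, and they contain all the hubs. All other points are
fixed. So $\sigma_A\in S_n$.

Say that a cell \emph{belongs to} a block $B$ if both its coordinates lie in
$B\cup O$ and at least one lies in $B$. No cell belongs to two blocks. The cells
of $\sigma_A$ are of three kinds.
\begin{itemize}
\item Those joining two different blocks. They form exactly the set $A$, which
proves injectivity.
\item Those belonging to some block. For each block they form one of its states.
\item The cells $(z,z)$ with $z\in Z$.
\end{itemize}
Two states of one block share a multiple of $m$ cells. Therefore
\[
|\sigma_A\cap\sigma_{A'}|\equiv|A\cap A'|+|Z|\pmod m .
\]
Taking $A'=A$ gives $n\equiv k+|Z|$. Subtracting the two congruences gives
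$d(\sigma_A,\sigma_{A'})\equiv k-|A\cap A'|=|A\setminus A'|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Identify $B$ with $\Z_b$, and let $o$ be the hub. Define
\[
\alpha_x(u)=u+1\quad(u\ne x),\qquad\alpha_x(o)=x+1 .
\]
This is a bijection from $(B\setminus\{x\})\cup\{o\}$ onto $B$.

Every state has $b$ cells. If $x\ne x'$, then $\alpha_x$ and $\alpha_{x'}$ share
$b-2$ cells, and so do their inverses. It remains to compare states of different
kinds. Call $u'-u$ the \emph{slope} of a cell $(u,u')\in B\times B$. The cells in
$B\times B$ of $\alpha_x$, of $\alpha_{x'}^{-1}$ and of the identity have slopes
$1$, $-1$ and $0$ respectively, and these are distinct in $\Z_b$. The remaining
cell of $\alpha_x$ is in row $o$, and that of $\alpha_{x'}^{-1}$ is in column
$o$. So states of different kinds are disjoint, and all the overlaps are even.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
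We work over $\F_2$, in the space of $n\times n$ matrices with the form
$\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$. Let $J$ be the all-ones matrix and
$Q=I+J$. Since $n$ is odd, $J$ and $Q$ are symmetric idempotents of ranks $1$ and
$n-1$, and $QJ=JQ=0$. Hence
\[
\Pi(X)=QXQ+JXJ
\]
is a self-adjoint idempotent of rank $(n-1)^2+1$. It fixes every permutation
matrix, since $QP_\sigma Q=P_\sigma+J$ and $JP_\sigma J=J$.

View $\Pi$ as a matrix indexed by cells. Its entry at $((i,j),(i',j'))$ is
$Q_{ii'}Q_{jj'}+1$. This is $1$ if the two cells share a row or a column, and $0$
otherwise.

Let $\cF$ be even-intersecting. The matrices $P_\sigma$, $\sigma\in\cF$, are
orthonormal. So
\[
R(X)=\sum_{\sigma\in\cF}\langle X,P_\sigma\rangle P_\sigma
\]
is a self-adjoint idempotent of rank $|\cF|$, and $\Pi R=R\Pi=R$. Its entry at a
pair of cells is the parity of the number of members of $\cF$ that contain both.
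It follows that $E=\Pi-R$ is a symmetric idempotent with
\[
\operatorname{rank}E=(n-1)^2+1-|\cF| .
\]

No permutation contains two distinct cells of one row, so $E$ has the entry $1$
at every such pair of cells. In particular, the matrix $E$ has no zero row and no
zero column.

Now suppose that $|\cF|\ge(n-1)^2$. Then $E$ has rank exactly $1$, and
$|\cF|=(n-1)^2$. A matrix of rank $1$ over $\F_2$ with no zero row or column has
all its entries equal to $1$. So $R$ has the entry $1$ at every pair of cells
lying in different rows and different columns. In particular, for all $j\ne j'$,
some $\sigma\in\cF$ has $\sigma(1)=j$ and $\sigma(2)=j'$. This gives
$|\cF|\ge n(n-1)$, a contradiction.
\end{proof}

\subsection{Proofs of the Lemmas for Many Cells}
\begin{proof}[Proof of Lemma~\ref{lem:large}]
Identify $B$ with $\Z_b$. Since $m$ divides $b$, each point of $B$ has a
well-defined residue modulo $m$. Assign to the $km$ pairs $(t,r)\in[k]\times\Z_m$
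the numbers $m,2m,\dots,km^2$, bijectively, and write $c(t,r)$ for the number
assigned to $(t,r)$.

Given $x\in B$ and $t\in[k]$, call $(t,x\bmod m)$ the \emph{type} of $(x,t)$. Put
\[
c=c(t,x\bmod m),\qquad W_x=\{x-m+1,\dots,x-1,x\},
\]
and define
\[
\alpha_{x,t}(u)=
\begin{cases}
u+c & \text{if } u\in B\setminus W_x,\\
u+c+1 & \text{if } u\in W_x\setminus\{x\},\\
x-m+1+c & \text{if } u=o_t .
\end{cases}
\]
The first line covers the complement of $W_x+c$. The second line covers all of
$W_x+c$ except its first element, and the third line covers that element. So
$\alpha_{x,t}$ is a bijection from $(B\setminus\{x\})\cup\{o_t\}$ onto $B$.

Every state has $b$ cells, and $m$ divides $b$. It remains to check pairs of
distinct states. We use slopes as in the proof of Lemma~\ref{lem:small}.

\emph{States of different kinds.} Represent slopes by $0,\dots,b-1$. The identity
has slope $0$. The slopes of any $\alpha_{x,t}$ lie in $[m,\,km^2+1]$. The slopes
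of any inverse lie in
\[
[b-km^2-1,\ b-m]=[km^2+2m-1,\ b-m].
\]
These three ranges are disjoint because $m\ge2$. The hub cell of $\alpha_{x,t}$
lies in $O\times B$, and that of an inverse lies in $B\times O$. So states of
different kinds are disjoint.

\emph{Two maps $\alpha_{x,t}$ and $\alpha_{x',t'}$ with $(x,t)\ne(x',t')$.} Let
$c$ and $c'$ be the corresponding numbers. We first show that the hub cells
differ. If they were equal, then $t=t'$ and $x+c=x'+c'$ in $\Z_b$. Reducing
modulo $m$ gives $x\equiv x'$. The types are then equal, so $c=c'$ and $x=x'$,
which we excluded.

Suppose that the types are different. Then $c$ and $c'$ are distinct multiples of
$m$, so the sets of slopes $\{c,c+1\}$ and $\{c',c'+1\}$ are disjoint. The two
maps share no cell.

Suppose that the types are equal. Then $c=c'$, and $x-x'$ is a nonzero multiple
of $m$ in $\Z_b$. So $W_x$ and $W_{x'}$ are disjoint. The two maps agree at every
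point of $B\setminus(W_x\cup W_{x'})$. At a point of $W_x\cup W_{x'}$, one map
has slope $c$, and the other is undefined or has slope $c+1$. They therefore
share exactly $b-2m$ cells.

\emph{Two inverses.} They share as many cells as the maps themselves do.

In every case the number of common cells is divisible by $m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scatter}]
List the $k$ cells in a random order. Each of the $2k$ coordinates is uniform in
$[n]$, so it lies outside the blocks with probability at most $2b/n$.

The two coordinates of one cell lie in a common block with probability at most
$b/n$. Next consider one coordinate from each of two different cells. Given the
first cell, the second is uniform among the other $n^2-1$ cells. At most $bn$ of
these have the relevant coordinate in a given block. So the two coordinates lie
in a common block with probability at most $bn/(n^2-1)\le2b/n$.

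By the union bound, the set fails to be scattered with probability at most
\[
\Bigl(2k+\binom{2k}{2}\Bigr)\frac{2b}{n}=\frac{(4k^2+2k)\,b}{n}
\le\frac{6k^2b}{n}.\qedhere
\]
\end{proof}

\section{Projective Lines in Characteristic Two}\label{sec:special}
For special values of $n$, the coefficient $6$ in Theorem~\ref{thm:odd} can be
lowered to $3$. The conjugacy class used below is a classical object in finite
geometry: it is the affine part of an elliptic ovoid of the quadric $Q(4,q)$. We
record what it gives for our problem.

\begin{proposition}\label{prop:line}
If $n=q+1$, where $q\ge2$ is a power of $2$, then $M(n)\ge n^2-3n+3$.
\end{proposition}

\begin{proof}
Let $SL_2(q)$ act on the $n$ points of the projective line. The action is
faithful because $q$ is even. Choose $a\in\F_q$ such that $X^2+aX+1$ is
irreducible. For example, take $a=\zeta+\zeta^{-1}$, where $\zeta\in\F_{q^2}$ has
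order $q+1$.

Let $\mathcal C$ be the set of matrices of trace $a$ and determinant $1$. If the
upper left entry of such a matrix is $u$, then the product of its off-diagonal
entries is $u^2+au+1\ne0$. So $|\mathcal C|=q(q-1)$. No member of $\mathcal C$
has an eigenvector over $\F_q$, so none agrees with the identity at any point.

Let $g,h\in\mathcal C$ be distinct. They agree exactly at the eigenlines of
$h^{-1}g$, and there are at most two of these. Suppose that there is exactly one.
Then $h^{-1}g$ has a repeated eigenvalue whose square is $1$, so this eigenvalue
is $1$. Thus $gv=hv=w$ for some $v\ne0$. By the Cayley--Hamilton theorem,
\[
gw=g^2v=aw+v=h^2v=hw .
\]
The vectors $v$ and $w$ are independent, so $g=h$, a contradiction.

Hence $\mathcal C\cup\{I\}$ is even-intersecting. Its size is
$q^2-q+1=n^2-3n+3$.
\end{proof}

\section{Further Work}
We have found the order of $n^2-M(n)$ for odd $n$, but not its exact value. The
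ratio $(n^2-M(n))/n$ lies between $2$ and $6+o(1)$, and it is less than $3$ when
$n-1$ is a power of $2$. Does it converge?

Theorems~\ref{thm:main} and~\ref{thm:prog} concern sets of residues of the form
$\{c,2c,\dots,sc\}$. For other sets $D$, Theorem~\ref{thm:transfer} turns any
construction with small sets into a construction with permutations. It would be
interesting to know whether permutations can ever do substantially better.

Finally, our switches hide the extra cells only modulo $m$. They do not determine
the leading constant for families with $s$ actual distances \cite{Cam}.

\end{document}
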